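\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}\newcommand{\e}{\mathfrak e}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{A sharp degenerate version of Brion's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
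\maketitle

\begin{abstract}
Let $\p$ be a polytope that is rational with respect to a lattice $\Lambda$, and let $\xi$ be any complex linear functional. We write $\sum_{\lambda\in\p\cap\Lambda}e^{\pr\alpha\lambda}$ as a sum of local terms that are holomorphic at $\alpha=\xi$. The terms are indexed by the faces $\f$ for which $e^{\xi}$ is trivial on the whole lattice parallel to $\f$, and no smaller subcomplex of faces supports such a formula. Peterson's formula uses all faces for which $e^\xi$ is trivial on a sublattice of finite index. Our formula comes from an exact decomposition of an arbitrary polytope, which needs no inner product and also strengthens Peterson's formula for integrals.

We then determine the order of growth of these sums under dilation, both for the supremum over translates and for generic homothetic copies of $\p$. For unitary characters we find all orders that an individual rational polytope can have. In particular, the leading coefficient that Peterson expected to be nonzero can vanish.
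\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The continuous setting}

Let $\p$ be a full-dimensional polytope in an $n$-dimensional real vector space $V$. Brion's formula \cite{Bri} writes $I(\p;\alpha)=\int_\p e^{\pr\alpha x}dx$ as a sum of meromorphic functions of $\alpha\in V^*_\C$, one for each vertex. These have poles where $\alpha$ is constant on an edge. For a fixed $\xi\in V_\C^*$, Peterson \cite[Theorems 1.1 and 1.2]{Pet} found a substitute that can be evaluated term by term at $\alpha=\xi$. Using an inner product, he attaches an \emph{alternating Levi cone} to each face on which $\xi$ is constant. He decomposes $\p$ by means of these cones, and shows by a computation with flags that their integrals are holomorphic at $\xi$.

We show that this holomorphy follows from a statement about polyhedra in which neither $\xi$ nor an inner product appears. Removing the inner product is what will give the optimal formula for lattice sums.

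We write $[A]$ for the indicator function of $A$, and $F\equiv G$ if $F-G$ is an integer combination of indicator functions of polyhedra containing lines. A \emph{virtual cone} is an integer combination of indicator functions of closed polyhedral cones based at $0$. For faces $\f\subseteq\h$, let $L_\f$ be the linear subspace parallel to $\f$, and let $T_\f^\h=\R_{\ge0}(\h-x)$ be the tangent cone, where $x$ is in the relative interior of $\f$.

Fix any set $\F$ of faces that contains the vertices. For each $\f\in\F$ choose any complement,
\[
V=L_\f\oplus C_\f,\qquad\text{with projections }\pi_\f:V\to L_\f,\quad\rho_\f:V\to C_\f .
\]
The choices for different faces need not be related. If $A$ lies in a translate of $L_\f$ and $G$ is a function on $C_\f$, let $A\oplus G$ be the function that equals $G(c)$ at $a+c$ for $a\in A$, $c\in C_\f$, and vanishes elsewhere. We define virtual cones $K_\f$ in $C_\f$, for $\f\in\F$, by descending induction:
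\begin{equation}\label{rec}
[T_\f^\p]=\sum_{\h\in\F,\ \h\supseteq\f}T_\f^\h\oplus K_\h .
\end{equation}
This determines $K_\f$, because the term $\h=\f$ is $K_\f\circ\rho_\f$ and all other terms are invariant under $L_\f$. For orthogonal complements and the faces on which $\xi$ is constant, \eqref{rec} is Peterson's recursion for his Levi cones, based at the origin. We shall use sets $\F$ defined by a condition on $L_\f$. If $C_\f$ is also chosen as a function of $L_\f$, then $K_\f$ is \emph{local}: it depends on $\p$ only through $T_\f^\p$.

Suppose $\f\in\F$ is a facet of a face $\e\notin\F$. Then $C_\f\cap T_\f^\e$ is a ray, and we choose a generator $u_{\f,\e}$ of it. The \emph{exit vectors} of $\f$ form the finite set
\[
U_\f=\{u_{\f,\e}:\e\notin\F\text{ has $\f$ as a facet}\}\ \cup\bigcup_{\h\in\F,\ \h\supsetneq\f}\rho_\f(U_\h)\ \subset\ C_\f .
\]
By induction,
\begin{equation}\label{exit}
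\text{each }u\in U_\f\text{ lies in }u_{\h,\e}+L_\h\text{ for some }\h\in\F\text{ containing $\f$ and some }\e\notin\F .
\end{equation}

\begin{theorem}[proof in Section \ref{s:decomp}]\label{t:decomp}
For every $\p$, every $\F$ and every choice of complements, the following hold.
\begin{enumerate}
\item[(a)] $[\p]\equiv\sum_{\f\in\F}\f\oplus K_\f$.
\item[(b)] $K_\f\equiv K_\f'$, where $K'_\f$ is an integer combination of cones generated by linearly independent subsets of $\pm U_\f$.
\item[(c)] Let $\eta\in V^*$ be nonzero on all exit vectors. There is a unique function $K^\eta_\f$ as in (b) whose cones have $\eta<0$ on all generators, and at every point of $V$
\[
[\p]=\sum_{\f\in\F}\f\oplus K^\eta_\f .
\]
\end{enumerate}
\end{theorem}

Part (a) is proved as in \cite{Pet}. The main new point is (b): modulo lines, the edges that stay inside $\F$ cancel. When $\F$ consists of the vertices, (c) is the Lawrence--Varchenko decomposition \cite{Law,Var}, in the form given by Haase \cite{Haa} for polytopes that need not be simple.

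\begin{corollary}[Degenerate Brion's formula, continuous case]\label{c:cont}
Let $\F$ consist of the faces on which $\xi\in V_\C^*$ is constant. For any complements, each $I(K_\f;\cdot)$ is holomorphic at $\xi$, and
\[
I(\p;\xi)=\sum_{\f\in\F}\vol(\f)\,I(K_\f;\xi)\,e^{\pr\xi\f},
\]
where the measures on $L_\f$ and $C_\f$ have product $dx$. If $\xi$ is real, then for every Borel measure $\sigma$ on $V$ of polynomial growth,
\[
\int_\p e^{\pr\xi x}d\sigma=\sum_{\f\in\F}\int_V(\f\oplus K^\xi_\f)(x)\,e^{\pr\xi x}d\sigma ,
\]
and all the integrals converge absolutely.
\end{corollary}

Orthogonal complements give Peterson's formula. The second identity needs no meromorphic continuation, and it covers lattice sums over irrational polytopes.

\subsection{The discrete setting}

Let $\Lambda\subset V$ be a lattice, and let $S_\Lambda(\p;\alpha)=\sum_{\lambda\in\p\cap\Lambda}e^{\pr\alpha\lambda}$. We assume that $\p$ is \emph{semi-rational}, meaning that each $L_\f$ is spanned by $\Lambda_\f=\Lambda\cap L_\f$. The vertices may be irrational. Fix any $\xi\in V^*_\C$, and let $\chi(\lambda)=e^{\pr\xi\lambda}$. Call $\f$ \emph{$\chi$-trivial} if $\chi=1$ on all of $\Lambda_\f$. These faces form a subcomplex $\F_\chi$ that contains the vertices.

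We take $\F=\F_\chi$ and choose \emph{integral} complements:
\[
\Lambda=\Lambda_\f\oplus\Gamma_\f,\qquad\Gamma_\f=\Lambda\cap C_\f .
\]
These exist because $\Lambda/\Lambda_\f$ is torsion-free. We take $u_{\f,\e}$ primitive in $\Gamma_\f$, and normalize volumes by $\Lambda$, $\Lambda_\f$ and $\Gamma_\f$. For $a\in V$ put
\[
\kappa_\f(a;\alpha)=S_{\Gamma_\f}(\rho_\f a+K_\f;\alpha),
\]
the generating function of the translated cone (Section \ref{s:val}). It is the same for all $a\in\f$, and we then write $\kappa_\f(\f;\alpha)$.

\begin{theorem}[Degenerate Brion's formula, discrete case; proof in Section \ref{s:disc}]\label{t:disc}
For every semi-rational $\p$ and every $\xi\in V_\C^*$,
\[
S_\Lambda(\p;\alpha)=\sum_{\f\in\F_\chi}S_{\Lambda_\f}(\pi_\f\f;\alpha)\,\kappa_\f(\f;\alpha).
\]
Each $\kappa_\f(a;\alpha)$ is a Laurent polynomial with integer coefficients divided by $\prod_{u\in U_\f}(1-e^{\pr\alpha u})$, and this product is nonzero at $\xi$. In particular
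\begin{equation}\label{count}
S_\Lambda(\p;\xi)=\sum_{\f\in\F_\chi}\#(\pi_\f\f\cap\Lambda)\,\kappa_\f(\f;\xi).
\end{equation}
For a lattice polytope the formula reads $S_\Lambda(\p;\alpha)=\sum_{\f\in\F_\chi}S_\Lambda(\f;\alpha)\,\kappa_\f(0;\alpha)$.
\end{theorem}

\begin{corollary}\label{c:vol}
If $\p$ is rational, then $S_\Lambda(\p;\xi)=\sum_{\g\in\F_\chi}\vol(\g)\,\nu(\g+T_\g^\p)$. Here $\nu$ is a function of the affine tangent cone that is multiplied by $\chi(\lambda)$ when the cone is translated by $\lambda\in\Lambda$.
\end{corollary}

Peterson's discrete formulas \cite[Corollaries 1.5--1.7]{Pet} assume that $\chi(\lambda)=1$ forces $\pr\xi\lambda=0$. He reaches other $\xi$ by summing over the cosets of a sublattice. The result involves every face for which $\chi$ is trivial on a finite-index sublattice of $\Lambda_\f$, and so involves all faces of $\p$ when $\chi$ has finite order. Theorem \ref{t:disc} has no sums over cosets, and its index set is the smallest possible.

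\begin{theorem}[proof in Section \ref{s:min}]\label{t:min}
Let $\p$ be semi-rational and let $\mathcal G$ be a set of faces, with integral complements. For $\f\in\mathcal G$ let $c_\f:C_\f\to\C$ be locally integrable, with $c_\f(a+\gamma)=\chi(\gamma)c_\f(a)$ for $\gamma\in\Gamma_\f$. Suppose that for all $x\in V$ and all real $t\ge1$,
\[
S_\Lambda(x+t\p;\xi)=\sum_{\f\in\mathcal G}S_{\Lambda_\f}\big(\pi_\f(x+t\f);\xi\big)\,c_\f\big(\rho_\f(x+t\f)\big).
\]
Then every $\chi$-trivial face is contained in a member of $\mathcal G$. Thus $\F_\chi$ is the unique smallest subcomplex that supports such a formula.
\end{theorem}

A different way to remove the poles is to group Brion's vertex terms. Berline and Vergne \cite[Theorem 58]{BV12} did this for simple polytopes. Dupraz and Monin \cite{DM} recently did it for all rational polytopes, allowing twists by characters. In our setting their classes are the vertex sets of the connected components of $\F_\chi$. As they explain, this reflects Thomason's localization theorem \cite{Tho}: $\F_\chi$ describes the fixed locus of $\chi$ on the toric variety of $\p$.

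The term of a class depends on a whole component, and Theorem \ref{t:disc} splits it into terms local to single faces. In linear families of lattice polytopes, \cite[Theorem 4.1]{DM} bounds the polynomial degree of such a term by the dimension of the affine span of the class. For families with a fixed normal fan, Theorem \ref{t:disc} lowers this bound to the largest dimension of a face in the component. For the equator of an octahedron, the two bounds are $2$ and $1$.

Complements are also used in the local formulas of Pommersheim and Thomas \cite{PT}, where they are required to be compatible with inclusions. We can use integral complements because we need no compatibility. The induction that proves Theorem \ref{t:decomp}(b) is a polyhedral form of the residue argument of Berline and Vergne \cite{BV07}.

\subsection{Growth under dilation}

Peterson \cite[Section 6.2]{Pet} asks for the growth rate of $S_\Lambda(t\p;\xi)$ when $\chi$ has finite order. For nontrivial $\chi$ he obtains the bound $O(t^{n-1})$. We treat all $\xi$. Let
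\[
M=\max_\p\re\xi,\qquad k=\max\{\dim\f:\f\in\F_\chi,\ \re\xi=M\text{ on }\f\}.
\]

\begin{theorem}[proof in Section \ref{s:growth}]\label{t:growth}
Let $\p$ be semi-rational and $\xi\in V_\C^*$.
\begin{enumerate}
\item[(a)] There are $c_1,c_2>0$ such that for all real $t\ge1$,
\[
c_1t^ke^{tM}\le\sup_{x\in V}\big|e^{-\pr\xi x}S_\Lambda(x+t\p;\xi)\big|\le c_2t^ke^{tM}.
\]
\item[(b)] There is a locally finite union $Z$ of affine hyperplanes in $V\times\R$ such that, if $(x,s)\notin Z$ and $s>0$, then $\q=x+s\p$ satisfies
\[
0<\limsup_{t\in\N,\ t\to\infty}\frac{|S_\Lambda(t\q;\xi)|}{t^k\exp(t\max_\q\re\xi)}<\infty .
\]
\end{enumerate}
\end{theorem}

One would like to remove $Z$, but this is impossible. Let $\p$ be rational and $\xi$ imaginary. By Corollary \ref{c:vol}, for $t\in\N$ we have $S_\Lambda(t\p;\xi)=\sum_jP_j(t)z_j^t$, with polynomials $P_j$ and distinct $z_j$ of modulus one. The order of growth is $t^d$, where $d=\max_j\deg P_j$. The next theorem lists all triples $(n,k,d)$ that occur.

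\begin{theorem}[proof in Section \ref{s:exc}]\label{t:exc}
\leavevmode
\begin{enumerate}
\item[(a)] For rational $\p$ and imaginary $\xi$ we have $0\le d\le k$, and $d=k$ if $k\ge n-1$.
\item[(b)] Every triple with $0\le d\le k\le n-2$ occurs for a lattice polytope and a character of order two.
\item[(c)] The triple $(3,1,0)$ occurs for a lattice polytope and an imaginary $\xi$ such that $\chi(\lambda)=1$ forces $\pr\xi\lambda=0$.
\end{enumerate}
\end{theorem}

Part (c) refutes the expectation in \cite[Section 6.2]{Pet} that the coefficient of $t^k$ is never identically zero for such $\xi$. For an individual polytope, $d$ can be computed from Corollary \ref{c:vol}, but we give no combinatorial rule for it. In Section \ref{s:irr} we show that semi-rationality cannot be omitted from Theorem \ref{t:growth}.

\subsection{An example}

Let $\p$ be the triangle with vertices $(0,0),(1,0),(0,1)$, let $\Lambda=\Z^2$, and let $\chi(x,y)=(-1)^{x+y}$. Peterson's index set contains all seven faces, while $\F_\chi$ consists of the vertices and the hypotenuse $\e$. Take $C_\e=\R(1,0)$, and write $X=e^{\alpha_1}$, $Y=e^{\alpha_2}$. Then $K_{(1,0)}=0$, and for $t\in\N$ Theorem \ref{t:disc} gives
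\[
S_\Lambda(t\p;\alpha)=\frac1{(1-X)(1-Y)}+\frac{S_\Lambda(t\e;\alpha)}{1-X^{-1}}-\frac{Y^{t+1}}{(1-X)(1-Y)} .
\]
Setting $X=Y=-1$ in each term gives $\frac14+(-1)^t\frac{2t+3}4$.

The orthogonal complement of $\e$ would fail here. The half-strip $t\e+\R_{\ge0}(-1,-1)$ has a generating function with denominator $1-(XY)^{-1}$, and at $X=Y=-1$ its numerator equals $(-1)^t\big((t+1)-t\big)\neq0$.

\section{Background and notation}

The standard facts quoted in this section are in \cite{Bar}.

\subsection{Virtual polyhedra}

The Brianchon--Gram identity implies that for any polytope $\q$,
\begin{equation}\label{BG}
[\q]\equiv\sum_{v\text{ vertex of }\q}[v+T_v^\q].
\end{equation}
A cone is \emph{pointed} if it contains no line.

\begin{lemma}\label{l:support}
Let $A$ be a pointed cone. If $G\equiv0$ and $G$ vanishes outside $Q+A$ for some compact $Q$, then $G=0$.
\end{lemma}

\begin{proof}
Put $\Delta_wG(x)=G(x)-G(x-w)$. A polyhedron containing a line in direction $w$ is annihilated by $\Delta_w$. Hence $\Delta_{w_1}\cdots\Delta_{w_r}G=0$ for some nonzero $w_j$. Each $\Delta_{w_j}$ preserves the space of functions supported in a compact set plus $A$. It is injective there, since such a set can contain $x+\Z w_j$ only if $\pm w_j\in A$.
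\end{proof}

\subsection{Duality}

For a cone $A$ in a vector space $W$, let $A^\vee=\{\eta\in W^*:\eta\ge0\text{ on }A\}$. The rule $[A]\mapsto[A^\vee]$ extends to a linear involution $F\mapsto F^\vee$ on virtual cones. The cone $A$ contains a line if and only if $A^\vee$ has empty interior. In congruences between virtual cones, we require the polyhedra containing lines to be cones based at $0$.

\begin{lemma}\label{l:dual}
A virtual cone $F$ satisfies $F\equiv0$ if and only if $F^\vee=0$ almost everywhere. If $F$ is also a combination of rational cones, then it is a combination of rational cones containing lines.
\end{lemma}

\begin{proof}
One direction is clear. Conversely, $F^\vee$ is constant on the relatively open cells of a central hyperplane arrangement, which is rational in the rational case. If $F^\vee$ vanishes on the chambers, it is an integer combination of closed cells of lower dimension. Now dualize.
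\end{proof}

\subsection{Exponential integrals and sums}\label{s:val}

The integral $I(\cdot\,;\alpha)$ extends to a linear map from virtual polyhedra to meromorphic functions that annihilates polyhedra containing lines. If $B$ is a basis, then
\begin{equation}\label{Icone}
I(\cone B;\alpha)=|\det B|\prod_{u\in B}\frac{-1}{\pr\alpha u},
\end{equation}
and cones of lower dimension give $0$.

Let $F$ be an integer-valued function on $V$. Suppose the formal series $\sum_{\lambda\in\Lambda}F(\lambda)e^{\pr\alpha\lambda}$ becomes a Laurent polynomial $N$ after multiplication by a Laurent polynomial $D\ne0$. Then we put $S_\Lambda(F;\alpha)=N/D$. This is well defined and linear in $F$, and it is zero if $F$ is invariant under a nonzero lattice translation. For linearly independent $B\subset\Lambda$ and any $a\in V$,
\begin{equation}\label{Scone}
S_\Lambda(a+\cone B;\alpha)=\frac{S_\Lambda(a+\Pi_B;\alpha)}{\prod_{u\in B}(1-e^{\pr\alpha u})},\qquad\Pi_B=\sum_{u\in B}[0,1)u .
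\end{equation}

\section{The formula in the continuous setting}

\subsection{Detecting the edges of a virtual cone}

Let $F$ be a virtual cone in $W$ and let $u\in W\setminus\{0\}$. At a generic point of the hyperplane $u^\perp=(W/\R u)^*$, let $\partial_uF$ be the value of $F^\vee$ just on the side $\pr\eta u>0$ minus its value just on the other side. This function is defined almost everywhere on $u^\perp$. It is linear in $F$, and it vanishes if $F\equiv0$.

If $A$ is pointed, the facets of $A^\vee$ correspond to the edges of $A$. Writing $A/u$ for the image of $A$ in $W/\R u$, we therefore have
\begin{equation}\label{jump}
\partial_u[A]=\begin{cases}\pm[(A/u)^\vee]&\text{if $\pm u$ generates an edge of }A,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{l:jump}
Let $U\subset W\setminus\{0\}$ be finite. Suppose $\partial_uF=0$ for every $u$ that is not parallel to an element of $U$. Then $F$ is congruent to an integer combination of cones generated by linearly independent subsets of $\pm U$.
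\end{lemma}

\begin{proof}
Let $D$ be a chamber of the arrangement $\{u^\perp:u\in U\}$. Along a generic segment in $D$ all jumps of $F^\vee$ vanish, so $F^\vee$ equals an integer $n_D$ almost everywhere on $D$. The closure of $D$ is $A_D^\vee$, where $A_D$ is the pointed cone generated by the elements of $\pm U$ that are positive on $D$. Lemma \ref{l:dual} gives $F\equiv\sum_Dn_D[A_D]$. Triangulate each $A_D$ without new edges and apply inclusion--exclusion.
\end{proof}

\subsection{The polyhedral decomposition}\label{s:decomp}

\begin{proof}[Proof of Theorem \ref{t:decomp}]
(a) Apply \eqref{BG} to each $\f\in\F$, then \eqref{rec} at each vertex, then \eqref{BG} to $\p$:
\[
\sum_{\f\in\F}\f\oplus K_\f\equiv\sum_v\ \sum_{\f\in\F,\ \f\ni v}(v+T_v^\f)\oplus K_\f=\sum_v[v+T_v^\p]\equiv[\p].
\]

(b) We use descending induction on $\dim\f$, so $K_\h'$ is given for $\h\in\F$ with $\h\supsetneq\f$. The map $\rho_\f$ is injective on $C_\h$, and $C_\f=\rho_\f L_\h\oplus\rho_\f C_\h$. With respect to these splittings, \eqref{rec} gives
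\begin{equation}\label{step}
K_\f\equiv[\rho_\f T_\f^\p]-\sum_{\h\in\F,\ \h\supsetneq\f}[\rho_\f T_\f^\h]\times\rho_\f K'_\h .
\end{equation}
All cones on the right are pointed. The edges of $\rho_\f T_\f^\h$ are the rays $R_\e=C_\f\cap T_\f^\e$, where $\e\subseteq\h$ runs over the faces having $\f$ as a facet. The edges of the cones in $\rho_\f K_\h'$ are generated by elements of $\pm U_\f$. An edge of a product of pointed cones is an edge of one factor.

Let $u\in C_\f\setminus\{0\}$ be parallel to no element of $U_\f$. By Lemma \ref{l:jump} it suffices to show that $\partial_uK_\f=0$. By \eqref{jump} this is clear unless $\pm u$ generates some $R_\e$, so suppose that $u$ does. Then $\e\in\F$, since otherwise $u$ would be parallel to $u_{\f,\e}\in U_\f$.

The rays $R_\e$ are the edges of the pointed cone $\rho_\f T_\f^\p$, so they lie on distinct lines. Hence $-u$ generates no edge of a cone in \eqref{step}. The vector $u$ generates an edge of the first cone, and of exactly those other cones for which $\h\supseteq\e$. For such $\h$ we have $T_\f^\h+L_\e=T_\e^\h$. Identify $C_\f/\R u$ with $V/L_\e$. Then \eqref{jump} shows that $\partial_uK_\f=G^\vee$ almost everywhere, where $G$ is the virtual cone in $V/L_\e$ induced by
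\[
[T_\e^\p]-\sum_{\h\in\F,\ \h\supseteq\e}T_\e^\h\oplus K_\h' .
\]
If each $K_\h'$ is replaced by $K_\h$, this expression is zero by \eqref{rec} for $\e$. The replacement changes $G$ by cones containing lines, because each $C_\h$ injects into $V/L_\e$. So $G\equiv0$, and $\partial_uK_\f=0$.

(c) For linearly independent $B\cup\{u\}$ with $u\notin B$, we have
\[
[\cone(B\cup\{u\})]\equiv[\cone B]-[\cone(B\cup\{-u\})].
\]
Using this to remove all generators with $\eta>0$ turns $K'_\f$ into $K_\f^\eta$. Let $A$ be the pointed cone generated by the elements of $\bigcup_\f\pm U_\f$ on which $\eta<0$. Any two choices of $K_\f^\eta$ are congruent and supported in $A$, so they are equal by Lemma \ref{l:support}. The function $[\p]-\sum_\f\f\oplus K_\f^\eta$ is supported in $\p+A$, and it is congruent to $0$ by (a). So it vanishes, by the same lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cont}]
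If $\xi$ is constant on $\h$ but not on $\e$, then it vanishes on $L_\h$ but not on $u_{\h,\e}$. By \eqref{exit}, $\xi$ is nonzero on all exit vectors. Part (b) and \eqref{Icone} show that $I(K_\f;\cdot)$ is holomorphic at $\xi$, and (a) gives the first formula. For real $\xi$, integrate (c) with $\eta=\xi$. The integrals converge because $\pr\xi y\le-c\|y\|$ on $A$ for some $c>0$.
\end{proof}

\subsection{A Levi cone with both signs}

Peterson \cite[Section 3.4]{Pet} observes that in codimension at most two, the alternating Levi cone is an actual cone up to sign and cones of lower dimension. He asks whether this persists. It fails in codimension three.

Take the simplex with vertices $0,(1,0,0),(1,1,0),(1,2,1)$, the functional $\xi(x,y,z)=z$, and orthogonal complements. The faces in $\F$ through $0$ are the vertex itself, the bottom triangle and two of its edges. From \eqref{rec},
\begin{align*}
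K_0(x,y,1)={}&[y\ge2,\ y-x\le1]-[0\le y\le x]\\
&+[x\ge0,\ 0\le y<2]-[x+y\ge0,\ 0<y-x\le1].
\end{align*}
This equals $1$ near $(0.1,1.5)$ and $-1$ near $(-0.1,0.5)$.

\section{The formula in the discrete setting}

\subsection{Integral complements}\label{s:disc}

\begin{proof}[Proof of Theorem \ref{t:disc}]
The projections $\pi_\f$ and $\rho_\f$ preserve $\Lambda$. Hence $U_\f\subset\Gamma_\f$, and \eqref{exit} holds with $\Lambda_\h$ in place of $L_\h$. Also $\Lambda_\e=\Lambda_\h\oplus\Z u_{\h,\e}$. Since $\chi$ is trivial on $\Lambda_\h$ but not on $\Lambda_\e$, we have $\chi(u_{\h,\e})\neq1$. Therefore
\[
\chi(u)\ne1\qquad\text{for all }u\in U_\f .
\]

Choose $\eta$ as in Theorem \ref{t:decomp}(c). By Lemma \ref{l:dual}, $K_\f-K_\f^\eta$ is a combination of rational cones containing lines. Every translate of such a cone is invariant under a nonzero vector of $\Gamma_\f$. So $\kappa_\f$ is defined, and
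\[
\kappa_\f(a;\alpha)=S_{\Gamma_\f}(\rho_\f a+K^\eta_\f;\alpha).
\]
By \eqref{Scone}, it has the stated form. Since $\Lambda=\Lambda_\f\oplus\Gamma_\f$,
\[
S_\Lambda(\f\oplus K_\f^\eta;\alpha)=S_{\Lambda_\f}(\pi_\f\f;\alpha)\,\kappa_\f(\f;\alpha),
\]
and the formula follows from Theorem \ref{t:decomp}(c). At $\alpha=\xi$ the first factor counts lattice points. If $\f$ has a vertex $v\in\Lambda$, then $\kappa_\f(\f;\alpha)=e^{\pr\alpha{\rho_\f v}}\kappa_\f(0;\alpha)$ and $\f=\rho_\f v+\pi_\f\f$, which gives the last assertion.
\end{proof}

For $\lambda\in\Lambda$ we have $\chi(\rho_\f\lambda)=\chi(\lambda)$, and so $\kappa_\f(a+\lambda;\xi)=\chi(\lambda)\kappa_\f(a;\xi)$. Thus
\begin{equation}\label{phi}
\phi_\f(a)=e^{-\pr\xi a}\kappa_\f(a;\xi)
\end{equation}
is a function on $V/\Lambda$. By \eqref{Scone}, it is bounded and is continuous off a locally finite union of hyperplanes.

\begin{proof}[Proof of Corollary \ref{c:vol}]
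We use McMullen's formula \cite{McM}, in the form proved in \cite{BV07}. For each lattice there is a function $\mu$ on rational affine cones, invariant under lattice translations, such that every rational polytope $\q$ contains $\sum_\g\mu(\g+T_\g^\q)\vol(\g)$ lattice points, the sum being over its faces. Apply this to $\pi_\f\f\subset L_\f$ in \eqref{count}. Faces of $\chi$-trivial faces are $\chi$-trivial, so we obtain the corollary with
\[
\nu(\g+T_\g^\p)=\sum_{\f\in\F_\chi,\ \f\supseteq\g}\mu\big(\pi_\f(\g+T_\g^\f)\big)\,\kappa_\f(\g;\xi).\qedhere
\]
\end{proof}

\subsection{Minimality of the index set}\label{s:min}

Following Kendall \cite{Ken}, we take Fourier coefficients in the translation variable. Let $\Xi=\xi+2\pi i\Lambda^*$, where $\Lambda^*$ is the dual lattice. For bounded measurable $Q$ and $\zeta\in\Xi$, unfolding the sum gives
\begin{equation}\label{unfold}
\int_{V/\Lambda}S_\Lambda(x+Q;\xi)\,e^{-\pr\zeta x}dx=I(Q;\zeta).
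\end{equation}

\begin{lemma}\label{l:zeta}
For every $\g\in\F_\chi$ there is $\zeta\in\Xi$, vanishing on $L_\g$, such that
\[
\{x\in\p:\pr\zeta x=\pr\zeta\g\}=\g\qquad\text{and}\qquad I(\rho_\g T_\g^\p;\zeta)\neq0 .
\]
\end{lemma}

\begin{proof}
Since $\g$ is $\chi$-trivial, $\zeta_0=\xi\circ\rho_\g$ lies in $\Xi$. Choose $m\in\Lambda^*$ whose maximum on $\p$ is attained exactly on $\g$. Put $\zeta=\zeta_0+2\pi iNm$ for a large integer $N$. Then $\im\zeta<0$ on $\rho_\g T_\g^\p\setminus\{0\}$, which gives the first claim. By homogeneity, as $N\to\infty$,
\[
(2\pi iN)^{n-\dim\g}I(\rho_\g T_\g^\p;\zeta)=I\Big(\rho_\g T_\g^\p;m+\frac{\zeta_0}{2\pi iN}\Big)\longrightarrow I(\rho_\g T_\g^\p;m)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
Fix $\g\in\F_\chi$ and take $\zeta$ from Lemma \ref{l:zeta}. Multiply the assumed identity by $e^{-\pr\zeta x}$ and integrate over $V/\Lambda=L_\f/\Lambda_\f\times C_\f/\Gamma_\f$. Using \eqref{unfold} in $V$ and in $L_\f$, we get
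\[
I(t\p;\zeta)=\sum_{\f\in\mathcal G}b_\f\int_{t\f}e^{\pr\zeta y}dy,\qquad b_\f=\int_{C_\f/\Gamma_\f}c_\f(a)e^{-\pr\zeta a}da .
\]
By Corollary \ref{c:cont} in the affine span of $\f$, the integral over $t\f$ is a linear combination of the functions $t^{\dim\h}e^{t\pr\zeta\h}$, where $\h\subseteq\f$ is a face on which $\zeta$ is constant. If $\pr\zeta\h=\pr\zeta\g$, then $\h\subseteq\g$. So $t^{\dim\g}e^{t\pr\zeta\g}$ can occur only if $\g\subseteq\f$.

On the left this function does occur. Indeed, $\g$ is maximal among the faces on which $\zeta$ is constant, so its coefficient is $\vol(\g)I(\rho_\g T_\g^\p;\zeta)\ne0$. The functions $t^je^{ct}$ are linearly independent on $[1,\infty)$, so some $\f\in\mathcal G$ contains $\g$.
\end{proof}

\section{Laplace and stationary phase asymptotics}

\subsection{The order of growth}\label{s:growth}

Let $\mathcal T$ be the set of $k$-dimensional $\chi$-trivial faces on which $\re\xi=M$. The functional $\re\xi$ is constant on every $\chi$-trivial face, so the members of $\mathcal T$ are maximal in $\F_\chi$. Fix $\g_0\in\mathcal T$. Choose a vertex $v_\g$ of each $\g\in\mathcal T$, with $v_\g\notin\g_0$ when $\g\ne\g_0$.

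The cones $K_\f$ are the same for all polytopes $x+t\p$. The number of lattice points in $\pi_\f(x+t\f)$ is $\vol(\f)t^{\dim\f}+O(t^{\dim\f-1})$, uniformly in $x$. Hence \eqref{count} and \eqref{phi} give, uniformly for $x\in V$ and $t\ge1$,
\begin{equation}\label{asym}
e^{-\pr\xi x}S_\Lambda(x+t\p;\xi)=t^k\sum_{\g\in\mathcal T}\vol(\g)\,e^{t\pr\xi{v_\g}}\phi_\g(x+tv_\g)+O(t^{k-1}e^{tM}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Both upper bounds follow from \eqref{asym}.

(a) The functions $[T_\f^\p]$, for all faces $\f$, are linearly independent, because their duals are the cones of a fan. So there are finitely many $y_j\in V$ and $n_j\in\R$ such that
\[
\sum_jn_j[T_\f^\p](y_j)=\begin{cases}1&\text{if }\f\subseteq\g_0,\\0&\text{otherwise.}\end{cases}
\]
For small $\varepsilon>0$, the value $[t\p](z+\varepsilon y_j)$ equals $[T_\f^\p](y_j)$ if $z$ is in the relative interior of $t\f$, and equals $0$ if $z\notin t\p$. Only finitely many points of $\Lambda-x$ lie near $t\p$. So for fixed $x$ and $t$, and all small $\varepsilon>0$,
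\[
S_\Lambda(x+t\g_0;\xi)=\sum_jn_jS_\Lambda(x-\varepsilon y_j+t\p;\xi).
\]
Take $x=-tv_{\g_0}$. The left side is then $\#\big(t(\g_0-v_{\g_0})\cap\Lambda\big)$. This is at least $1$ and is asymptotic to $\vol(\g_0)t^k$, so it is at least $ct^k$ for all $t\ge1$, with $c>0$. Letting $\varepsilon\to0$, we see that the supremum in (a) is at least $ct^ke^{tM}/\sum_j|n_j|$.

(b) Take $\zeta=\xi+2\pi im_0$ from Lemma \ref{l:zeta} for $\g_0$. We claim that
\begin{equation}\label{coef}
\widehat\phi_{\g_0}(m_0):=\int_{V/\Lambda}\phi_{\g_0}(a)e^{-2\pi i\pr{m_0}a}da=I(K_{\g_0};\zeta)\ne0 .
\end{equation}
Since $\zeta$ vanishes on $L_{\g_0}$, the integral reduces to one over $C_{\g_0}/\Gamma_{\g_0}$. By \eqref{Scone} and \eqref{unfold}, each $\cone B$ in $K_{\g_0}^\eta$ contributes
\[
I(\Pi_B;\zeta)\prod_{u\in B}(1-e^{\pr\zeta u})^{-1}=I(\cone B;\zeta).
\]
This proves the equality. The value is nonzero because $K_{\g_0}=[\rho_{\g_0}T_{\g_0}^\p]$ by maximality.

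Fix $\varepsilon>0$ with $2\varepsilon\sum_{\g\in\mathcal T}\vol(\g)<\vol(\g_0)|\widehat\phi_{\g_0}(m_0)|$. The $\phi_\g$ are Riemann integrable. So there are trigonometric polynomials $\psi_\g$ and $\omega$ on $V/\Lambda$ with $|\phi_\g-\psi_\g|\le\omega$ everywhere and $\widehat\omega(0)<\varepsilon$. Put $w_\g=x+sv_\g$. By \eqref{asym}, it suffices to show that
\[
A(t)=\sum_{\g\in\mathcal T}\vol(\g)\,e^{t(\pr\xi{w_\g}-\pr\zeta{w_{\g_0}})}\phi_\g(tw_\g)
\]
does not tend to $0$ along $\N$. The exponentials here have modulus one.

Replacing $\phi_\g$ by $\psi_\g$ turns $A(t)$ into a finite sum of terms $\vol(\g)\widehat\psi_\g(m)e^{t\ell_{\g,m}}$, where
\[
\ell_{\g,m}(x,s)=\pr{\xi+2\pi im}{x+sv_\g}-\pr\zeta{x+sv_{\g_0}}
\]
is linear in $(x,s)$ with imaginary values. It vanishes identically only if $m=m_0$ and $\pr\zeta{v_\g}=\pr\zeta{\g_0}$, that is, only for $(\g,m)=(\g_0,m_0)$. Consider the other forms $\ell_{\g,m}$ that occur, together with the forms $2\pi i\pr m{w_\g}$ for $m\ne0$ with $\widehat\omega(m)\neq0$. Let $Z$ be the set where one of these finitely many nonzero forms takes a value in $2\pi i\Z$.

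Suppose $(x,s)\notin Z$, and average over $t=1,\dots,N$ with $N\to\infty$. The modified sum has mean $\vol(\g_0)\widehat\psi_{\g_0}(m_0)$, and each $\omega(tw_\g)$ has mean $\widehat\omega(0)$. Since $|\widehat\psi_{\g_0}(m_0)-\widehat\phi_{\g_0}(m_0)|<\varepsilon$, we obtain
\[
\limsup_t|A(t)|\ge\vol(\g_0)|\widehat\phi_{\g_0}(m_0)|-2\varepsilon\sum_{\g\in\mathcal T}\vol(\g)>0 .\qedhere
\]
\end{proof}

\subsection{Exceptional polytopes}\label{s:exc}

\begin{proof}[Proof of Theorem \ref{t:exc}]
(a) Theorem \ref{t:growth} gives $d\le k$. Replacing $\p$ by an integer dilate preserves $k$ and cannot increase $d$, so for the lower bounds we may assume that $\p$ is a lattice polytope. Let $E_\f$ be the Ehrhart polynomial of $\f$, and let $v_\f$ be a vertex of $\f$. Theorem \ref{t:disc} gives
\begin{equation}\label{ehr}
S_\Lambda(t\p;\xi)=\sum_{\f\in\F_\chi}\chi(v_\f)^t\,E_\f(t)\,\kappa_\f(0;\xi)\qquad(t\in\N).
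\end{equation}
The normal cones at the vertices of $\f$ tile $L_\f^*$, so $\sum_v[T_v^\f]\equiv[\{0\}]$ by Lemma \ref{l:dual}. Summing \eqref{rec} over the vertices of $\p$ therefore gives $[\{0\}]\equiv\sum_\f\{0\}\oplus K_\f$, and so $\sum_\f\kappa_\f(0;\xi)=1$. Since $E_\f(0)=1$, the exponential polynomial in \eqref{ehr} equals $1$ at $t=0$. Thus $d\ge0$.

If $k=n$, then $\chi=1$ and $d=n$. If $k=n-1$, the coefficient of $t^k$ in \eqref{ehr} is
\[
\sum_{\g\in\mathcal T}\frac{\vol(\g)\,\chi(v_\g)^t}{1-\chi(u_{\g,\p})}.
\]
We have $\re\frac1{1-z}=\frac12$ whenever $|z|=1$ and $z\ne1$. So this coefficient is nonzero at $t=0$, and $d=k$.

Parts (b) and (c) use the following observation. Let $\p\subset\R^2\times\R^r$ be a lattice polytope that agrees with $A\times R$ near its face $\g=\{0\}\times R$, where $A$ is a pointed planar cone and $R$ is an $r$-dimensional cube. Suppose that $\g$ is $\chi$-trivial and contains all $\chi$-trivial edges, so that $k=r$. Suppose also that $S_{\Z^2}(A;\xi)=0$. In Brion's formula for $t\p$, the vertices of $t\g$ together contribute $S_{\Z^2}(A;\alpha)S_{\Z^r}(tR;\alpha)$, which vanishes at $\xi$. Every other vertex contributes a term that is holomorphic at $\xi$ and bounded in $t$ there. Hence $d=0$.

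(b) Let $\chi(x,y,w)=(-1)^x$ and
\[
\q_r=\Big\{(x,y,w)\in\R^2\times[0,4]^r:\ |y|\le x,\ \ 3x-y\le4+\textstyle\sum_jw_j\Big\}.
\]
The fibre over $w$ is the triangle with vertices $(0,0)$, $\frac c2(1,1)$, $\frac c4(1,-1)$, where $c=4+\sum_jw_j$. So $\q_r$ is a lattice polytope. Its edges outside $\{0\}\times[0,4]^r$ have the primitive directions
\[
(1,\pm1,0),\qquad(1,3,0),\qquad(1,1,2e_j),\qquad(1,-1,4e_j),
\]
on all of which $\chi=-1$. The cone $A=\{|y|\le x\}$ has generating function
\[
\frac{1+X}{(1-XY)(1-XY^{-1})},
\]
which vanishes at $(X,Y)=(-1,1)$. So $\q_r$ realizes the triple $(r+2,r,0)$.

For the general case take $\q_{k-d}\times[0,1]^d\times[0,2]^{n-k-2}$. Extend $\chi$ trivially to the second factor, and by $(-1)^{\text{sum of coordinates}}$ to the third. These factors multiply the sum by $(t+1)^d$ and by $1$, and the largest $\chi$-trivial face has dimension $k$.

(c) Choose $\theta\in\R$ with $2\cos\theta=\sqrt3-1$, and put $Y=e^{i\theta}$. Then $1+2Y+2Y^3+Y^4=0$. The number $Y$ is not a root of unity, because $Y+Y^{-1}$ has the Galois conjugate $-1-\sqrt3\notin[-2,2]$. So the functional $\xi(x,y,w)=i\theta y$ has the required property. Let
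\[
\p=\{(x,y,w):\ 3|y|\le5x,\ \ x\le3+3w,\ \ 0\le w\le1\}.
\]
Its vertices are $(0,0,0)$, $(0,0,1)$, $(3,\pm5,0)$ and $(6,\pm10,1)$. The edges other than $\{0\}\times[0,1]$ have directions $(3,\pm5,0)$, $(3,\pm5,1)$ and $(0,1,0)$, so none of them is $\chi$-trivial.

Here $A$ is generated by $(3,\pm5)$. Its half-open parallelogram has $6,5,3,3,1$ lattice points at each of the heights with $|y|=0,1,2,3,4$, respectively. By \eqref{Scone},
\[
S_{\Z^2}(A;\xi)=\frac{Y^{-4}(1+Y+Y^2+Y^3+Y^4)(1+2Y+2Y^3+Y^4)}{(1-Y^5)(1-Y^{-5})}=0 .
\]
Hence $k=1$ and $d=0$.
\end{proof}

\subsection{Irrational edges}\label{s:irr}

If $\chi$ is unitary and injective, a bound as in Theorem \ref{t:growth}(a) would have $k=0$. So would any formula supported on the vertices with bounded coefficients. A standard mean-square argument shows that neither exists for an irrational polygon.

\begin{proposition}
Let $\p\subset\R^2$ be a polygon with an edge of irrational slope, and let $\xi$ be imaginary. Then $S_{\Z^2}(x+t\p;\xi)$ is unbounded for $x\in\R^2$, $t\ge1$.
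\end{proposition}

\begin{proof}
Suppose it is bounded by $b$. By \eqref{unfold} and Bessel's inequality, $\sum_{\zeta\in\Xi}|I(t\p;\zeta)|^2\le b^2$ for all $t\ge1$.

Let $u$ be the direction of the edge. Chebyshev's theorem \cite{Khi} says that for irrational $\vartheta$ and real $\beta$, the inequality $|j\vartheta-l-\beta|<3/j$ has infinitely many integer solutions with $j>0$. Hence infinitely many $\zeta\in\Xi$ satisfy $\|\zeta\|\,|\pr\zeta u|\le c$, for a fixed $c$. At most one of them vanishes on $u$. So for all but finitely many of them, one of $\pm\im\zeta$ attains its maximum on $\p$ only at one endpoint $v$ of the edge.

For such $\zeta$, the coefficient of $e^{t\pr\zeta v}$ in $I(t\p;\zeta)$ is $I(T_v^\p;\zeta)$. By \eqref{Icone} its modulus is at least some $c'>0$ independent of $\zeta$. The exponential polynomial $I(t\p;\zeta)$ is bounded and has imaginary frequencies, so its mean square over $t$ is at least $c'^2$. Summing over more than $b^2/c'^2$ such $\zeta$ gives a contradiction.
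\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} A. Barvinok, \emph{Integer Points in Polyhedra}, European Mathematical Society, 2008.
\bibitem{BV07} N. Berline and M. Vergne, Local Euler--Maclaurin formula for polytopes, \emph{Mosc. Math. J.} 7 (2007), 355--386.
\bibitem{BV12} N. Berline and M. Vergne, Analytic continuation of a parametric polytope and wall-crossing, arXiv:1104.1885.
\bibitem{Bri} M. Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 653--663.
\bibitem{DM} M. Dupraz and L. Monin, Projected Brion's theorem, arXiv:2610.38674.
\bibitem{Haa} C. Haase, Polar decomposition and Brion's theorem, arXiv:math/0312095.
\bibitem{Ken} D. G. Kendall, On the number of lattice points inside a random oval, \emph{Quart. J. Math.} 19 (1948), 1--26.
\bibitem{Khi} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.
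\bibitem{Law} J. Lawrence, Polytope volume computation, \emph{Math. Comp.} 57 (1991), 259--271.
\bibitem{McM} P. McMullen, Weakly continuous valuations on convex polytopes, \emph{Arch. Math.} 41 (1983), 555--564.
\bibitem{Pet} C. Peterson, A degenerate version of Brion's formula, arXiv:2409.09544.
\bibitem{PT} J. Pommersheim and H. Thomas, Cycles representing the Todd class of a toric variety, \emph{J. Amer. Math. Soc.} 17 (2004), 983--994.
\bibitem{Tho} R. W. Thomason, Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique, \emph{Duke Math. J.} 68 (1992), 447--462.
\bibitem{Var} A. N. Varchenko, Combinatorics and topology of the disposition of affine hyperplanes in real space, \emph{Funct. Anal. Appl.} 21 (1987), 9--19.
\end{thebibliography}

\end{document}
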